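\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\R{\mathbb R}
\def\F{{\cal F}}
\def\G{{\cal G}}
\def\M{{\cal M}}
\newtheorem{definition}{Definition}
\numberwithin{definition}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}

\begin{document}

\title{A Fundamental Theorem of Asset Pricing\\ for Continuous Trading with Delayed Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We study an investor who trades continuously on the basis of old information. Prices need not be semimartingales. The market is called robustly free of arbitrage if it remains free of arbitrage when a small rebate is paid on turnover. This condition involves no topological closure. For information updated at finitely many dates, we prove that it holds if and only if the price process and all its small perturbations have equivalent martingale measures. No Free Lunch with Vanishing Risk is not sufficient for this conclusion. We deduce that every continuous process with conditional full support, such as geometric fractional Brownian motion, has an equivalent martingale measure for every positive delay. For these processes we also prove superreplication duality with attainment, and we show that the superreplication price of a European option is the concave envelope of its payoff.

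\section*{Introduction}
When the investor observes current prices, absence of arbitrage is well understood. In finite discrete time it is equivalent to the existence of an equivalent martingale measure (Dalang, Morton and Willinger \cite{DMW}). In continuous time the corresponding condition is No Free Lunch with Vanishing Risk, which forces locally bounded prices to be semimartingales (Delbaen and Schachermayer \cite{DS94}). Models driven by fractional Brownian motion are thus excluded (Rogers \cite{R}, Cheridito \cite{C}).

Frictions change this picture. A minimal waiting time between trades removes the fractional arbitrage \cite{C}. Guasoni, R\'asonyi and Schachermayer \cite{GRS} proved that every positive continuous process with conditional full support has consistent price systems under arbitrarily small transaction costs. They obtained the corresponding fundamental theorem in \cite{GRS2}.

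Delay is another basic friction: an order executed now was decided on earlier information. Kabanov and Stricker \cite{KS} proved the fundamental theorem under delayed and restricted information in finite discrete time. Cuchiero, Klein and Teichmann \cite{CKT} treated continuous time with two arbitrary filtrations. Their condition bears on the $L^p$ closure of the cone of attainable claims, and it has to be verified model by model. Completeness under restricted information is studied by Schwab \cite{Sw}. In the Black--Scholes model with constant delay, Dolinsky and Zouari \cite{DZ} showed that superreplication reduces to buy-and-hold.

These works leave two questions to which we know no earlier answer. Can a martingale measure for continuous trading with delay be obtained from a no-arbitrage condition which involves no closure? Does an arbitrarily small delay, with no cost and no waiting time, produce martingale measures for processes such as fractional Brownian motion? We answer both positively.

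Our main result, Theorem \ref{main}, is an equivalence between robust no arbitrage and robust existence of martingale measures. It is stated for information updated at finitely many dates, trading being continuous. For a constant delay it gives a martingale measure after an arbitrarily small increase of the delay (Corollary \ref{delay}). Examples show that the robustness cannot be dropped and that the theorem does not extend to arbitrary filtrations. Section \ref{secCFS} answers the second question for every positive delay. It also extends the buy-and-hold result of \cite{DZ} to all multidimensional continuous models with conditional full support.

The mechanism is that an investor who cannot follow the price, and whose losses are bounded, has bounded turnover. The passage from bounded turnover to a closed cone is borrowed from the theory of transaction costs, see Campi and Schachermayer \cite{CS}. So is the idea of a robust no-arbitrage condition, due to Schachermayer \cite{Sc}. Fukasawa \cite{F} has recently obtained a martingale measure from plain no arbitrage in a different setting, for discrete price processes.

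\section{Trading with Delayed Information}

\subsection{The economic model}
Let $(\Omega,\F,P)$ be a complete probability space and $T$ a finite horizon. The discounted prices form an $\R^d$-valued cadlag process $(S_t)_{0\le t\le T}$. We put
$$w_t=1+\sup_{u\le t}|S_u|,\qquad w=w_T .$$
The information of the investor is a right continuous filtration $\G=(\G_t)$ containing the null sets. The process $S$ is not assumed to be $\G$-adapted. Our standing assumption, which is automatic for continuous $S$, is:
\begin{equation}
S_\sigma=S_{\sigma-}\ \mbox{ a.s. on }\{0<\sigma\le T\},\mbox{ for every $\G$-stopping time }\sigma .\tag{J}
\end{equation}

\begin{definition}
A strategy is an $\R^d$-valued $\G$-adapted cadlag process $H$ of finite variation with $H_T=0$. With the convention $H_{0-}=0$, its turnover and its gain are
$$\|H\|=\int_{[0,T]}|dH|,\qquad \Gamma(H)=-\int_{[0,T]}S\cdot dH .$$
\end{definition}
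For instance $\Gamma(h1_{[s,t)})=h\cdot(S_t-S_s)$. No admissibility condition is imposed. The measure $dH$ has total mass zero, so
\begin{equation}
\Gamma(H)=\int_{[0,T)}(S_T-S_u)\cdot dH_u .\label{mass}
\end{equation}
Clearly $|\Gamma(H)|\le w\|H\|$. The gain up to time $t$ is the right continuous process
$$X_t=\Gamma(H1_{[0,t)})=H_t\cdot S_t-\int_{[0,t]}S\cdot dH .$$

\begin{definition}
$\G$ is a step filtration if there are dates $0=t_0<\dots<t_N=T$ such that $\G_t$ equals a fixed $\sigma$-algebra $\G^k$ for $t\in I_k=[t_{k-1},t_k)$.
\end{definition}
In that case we write
$$b_k=b_k(H)=\int_{I_k}|dH|,\qquad s_k=b_1+\dots+b_k,\qquad s_0=0 .$$
The variables $b_k$ and $s_k$ are $\G^k$-measurable, and
\begin{equation}
\|H1_{[0,t_k)}\|\le 2s_k,\qquad |X_{t_k}|\le 2s_kw .\label{head}
\end{equation}

\subsection{Martingale measures}
\begin{definition}
$\M(S,\G)$ is the set of probability measures $Q\sim P$ such that $E_Q(w)<\infty$ and $E_Q(S_t-S_s|\G_s)=0$ for all $s\le t$.
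\end{definition}
The last condition says that $E_Q(S_t|\G_t)$ is a $\G$-martingale. This is the notion of martingale measure used in \cite{KS} and \cite{CKT}.

\begin{lemma}\label{zero}
Let $Q\in\M(S,\G)$. Then $E_Q(\Gamma(H))=0$ in each of the following cases:

a) $\|H\|$ is bounded;

b) $\G$ is a step filtration and $\Gamma(H)\ge-cw$ for a constant $c$.
\end{lemma}
{\bf Proof}: a) Let $u_i=iT/n$. The sum $\sum_i H_{u_i}\cdot(S_{u_{i+1}}-S_{u_i})$ has mean zero. It equals $-\int S_{\lceil u\rceil}\cdot dH_u$, where $\lceil u\rceil$ is the first grid point $\ge u$. It converges to $\Gamma(H)$ by right continuity of $S$, and it is dominated by $w\|H\|$.

b) By (\ref{head}), conditional expectations of $X_{t_k}$ given $\G^j$, $j\ge k$, are defined by localizing on the sets $\{s_k\le n\}\in\G^k$, and they satisfy the tower property. Apply a) to $1_BH1_{I_k}$, for $B\in\G^k$ contained in $\{s_k\le n\}$. This gives $E_Q(X_{t_k}|\G^k)=E_Q(X_{t_{k-1}}|\G^k)$. Let $Y=\Gamma(H)+cw\ge0$. By downward induction from $k=N$,
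$$E_Q(Y|\G^k)=E_Q(X_{t_{k-1}}+cw\,|\,\G^k).$$
For $k=1$ we obtain $E_Q(Y)=cE_Q(w)$. \hfill$\square$

\subsection{Consequences of bounded turnover}
In this subsection $\G$ is arbitrary. We consider the following property: there is a finite random variable $C$ such that, for every strategy $H$,
\begin{equation}
\Gamma(H)\ge-w\ \mbox{ a.s.}\quad\Longrightarrow\quad\|H\|\le C\ \mbox{ a.s.}\tag{T}
\end{equation}
We use two classical facts (see Section 5.2 of \cite{DS06}).
\begin{itemize}
\item A convex cone $K\subset L^\infty$ is weak* closed if its intersection with the unit ball is closed under almost sure convergence.
\item (Kreps--Yan theorem.) Let $K$ be a weak* closed convex cone containing $-L^\infty_+$, with $K\cap L^\infty_+=\{0\}$. Then there is a strictly positive $Z\in L^1$ such that $E(Zf)\le0$ for all $f\in K$.
\end{itemize}

\begin{proposition}\label{closed}
Assume (T). Then:

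a) $\Gamma(H)\ge0$ implies $H=0$.

b) $\M(S,\G)$ is not empty.

c) Let $g\ge-cw$ be a real random variable and let $x\in\R$. If $E_Q(g)\le x$ for all $Q\in\M(S,\G)$, then $g\le x+\Gamma(H)$ for some strategy $H$.
\end{proposition}
{\bf Proof}: For a), apply (T) to $nH$ for every $n$.

- First step, compactness. Let $\Gamma(H^n)\ge-c'w$ for all $n$, with $c'>0$. We show that some convex combinations of $\Gamma(H^n),\Gamma(H^{n+1}),\dots$ converge a.s., as $n\to\infty$, to the gain of a strategy.

The Jordan decompositions of the coordinates of $H^n$ form an $\R^{2d}$-valued increasing adapted process $U^n$, whose coordinates are bounded by $c'C$. The sequence $U^n/(1+C)$ is bounded in $L^2(P\otimes(dt+\delta_T))$. By Mazur's lemma, some forward convex combinations $V^n$ of the $U^n$ converge almost everywhere for this measure.

Let $V_t$, for $t<T$, be the right limit at $t$ of $\limsup_nV^n$, and let $V_T=\lim_nV^n_T$. The process $V$ is increasing and cadlag, and it is adapted since $\G$ is right continuous. Almost surely $V^n$ converges at $T$ and on a dense set of dates, so $dV^n\to dV$ weakly on $[0,T]$.

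The jumps of $V$ are exhausted by countably many $\G$-stopping times. By (J), $dV$ does not charge the countable set of discontinuities of $S$. Hence the integrals of the coordinates of $S$ against $dV^n$ converge to their integrals against $dV$. Taking differences of the coordinates of $V$ gives the required strategy.

- Second step, separation. Consider the convex cone
$$K=\{f\in L^\infty:\ wf\le\Gamma(H)\mbox{ for some strategy }H\}.$$
It is weak* closed by the first step, and $K\cap L^\infty_+=\{0\}$ by a). Let $Z$ be given by the Kreps--Yan theorem, and let $Q$ have density proportional to $Z/w$. Then $Q\sim P$ and $E_Q(w)<\infty$. For $B\in\G_s$ and $t>s$, both variables $\pm1_B(S^i_t-S^i_s)/w$ belong to $K$. Thus $Q\in\M(S,\G)$, which proves b).

- Third step, proof of c). Let $f_n=(g\wedge nw-x)/w$. If $f_n\notin K$, the Hahn--Banach theorem gives $Z'\in L^1_+$ which is nonpositive on $K$ and satisfies $E(Z'f_n)>0$. For small $\eta>0$, the construction of the second step applied to $Z'+\eta Z$ gives $Q\in\M(S,\G)$ with $E_Q(g\wedge nw)>x$. This is a contradiction.

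Hence $g\wedge nw-x\le\Gamma(H^n)$ for some strategies $H^n$, and the first step concludes the proof. \hfill$\square$

\section{Robust No Arbitrage}
A {\it rate} is a $\G$-adapted process $\varepsilon$ with values in $(0,1]$ which is constant on each interval $[u_{i-1},u_i)$ of some deterministic finite partition of $[0,T)$.

\begin{definition}
$(S,\G)$ satisfies Robust No Arbitrage if there is a rate $\varepsilon$ such that, for every strategy $H$, the random variable
$$\Gamma(H)+w\int_{[0,T)}\varepsilon\,|dH|$$
vanishes a.s. whenever it is a.s. nonnegative.
\end{definition}
The second term is a rebate, that is, a negative transaction cost. The factor $w$ scales it with the level of prices and can be omitted when $S$ is bounded. The condition requires that all trading carry some risk. For example, it fails if $S$ is constant on a fixed interval, so it does not cover the discrete time model of \cite{KS}.

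\begin{definition}
A perturbation of size $\varepsilon$ is a continuous $\G$-adapted $\R^d$-valued process $A$ such that $A_0=0$ and $|A_t-A_s|\le\varepsilon_s$ for all $s<t$.
\end{definition}
The process $S+A$ again satisfies (J). Denote its gain and its weight by $\Gamma^A$ and $w^A$. Since $|A|\le1$, and by (\ref{mass}),
\begin{equation}
\frac w2\le w^A\le2w,\qquad|\Gamma^A(H)-\Gamma(H)|\le\int_{[0,T)}\varepsilon\,|dH| .\label{pert}
\end{equation}

\begin{theorem}\label{main}
Let $\G$ be a step filtration. The following conditions are equivalent:

i) $(S,\G)$ satisfies Robust No Arbitrage.

ii) The set $\{\|H\|:\ \Gamma(H)\ge-w\}$ is bounded in probability.

iii) Property (T) holds.

iv) There is a rate $\varepsilon$ such that $\M(S+A,\G)\ne\emptyset$ for every perturbation $A$ of size $\varepsilon$.
\end{theorem}
{\bf Proof}: Let ${\cal H}_k$ be the set of strategies which vanish on $[0,t_{k-1})$ and satisfy $\Gamma(H)\ge-w$. Define the $\G^k$-measurable variable
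$$C_k=1\vee\mathop{\rm ess\,sup}_{H\in{\cal H}_k}b_k(H).$$
The set ${\cal H}_k$ is stable under pasting along countable $\G^k$-measurable partitions. In particular the essential supremum is the limit of an increasing sequence $b_k(H^m)$. We prove that each of the four conditions is equivalent to
\begin{equation}
C_k<\infty\ \mbox{ a.s.},\qquad k=1,\dots,N.\tag{B}
\end{equation}

We begin with a consequence of (B). Let $H$ be any strategy and let $\xi\ge0$ be finite and $\G^k$-measurable. Then
\begin{equation}
\Gamma(H)\ge-\xi w\quad\Longrightarrow\quad b_k\le C_k(\xi+3s_{k-1}).\label{key}
\end{equation}
Indeed, let $H'=H1_{[t_{k-1},T]}$. By (\ref{head}), $\Gamma(H')\ge-(\xi+2s_{k-1})w$. Therefore $H'/(\xi+2s_{k-1}+\eta)\in{\cal H}_k$ for every $\eta>0$, and $b_k(H')\le C_k(\xi+2s_{k-1})$. Finally $b_k\le b_k(H')+s_{k-1}$, because $|H_{t_{k-1}-}|\le s_{k-1}$.

- {\it (B) implies iii).} With $\xi=1$, inequality (\ref{key}) gives $1+s_k\le4C_k(1+s_{k-1})$. So (T) holds with $C=2\prod_k(4C_k)$.

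- {\it iii) implies ii)} trivially.

- {\it ii) implies (B)}, since an increasing sequence which is bounded in probability has a finite limit.

- {\it i) implies (B).} Let $\varepsilon_k$ be the minimum of the rate on $[0,t_k)$. It is positive and $\G^k$-measurable. Let $H\in{\cal H}_k$ and $B=\{\varepsilon_kb_k(H)>1\}$. Then $1_BH$ is a strategy, and its gain plus its rebate is at least $1_Bw(\varepsilon_kb_k(H)-1)$. Hence $P(B)=0$, and $C_k\le1/\varepsilon_k$.

- {\it (B) implies i).} Put $\varepsilon_0=1$ and $\varepsilon_k=\varepsilon_{k-1}/(21C_k)$, and take the rate equal to $\varepsilon_k$ on $I_k$. Assume that $\Gamma(H)+w\sum_j\varepsilon_jb_j\ge0$. We prove by downward induction that
\begin{equation}
\sum_{j>k}\varepsilon_jb_j\le\varepsilon_ks_k .\label{ind}
\end{equation}
This is trivial for $k=N$. If it holds for some $k\ge1$, then
$$\sum_j\varepsilon_jb_j\le s_{k-1}+\varepsilon_kb_k+\varepsilon_ks_k\le2s_{k-1}+2\varepsilon_kb_k .$$
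The right side is $\G^k$-measurable, so (\ref{key}) gives $b_k\le C_k(5s_{k-1}+2\varepsilon_kb_k)$. As $2\varepsilon_kC_k\le1/2$, we get
\begin{equation}
b_k\le10\,C_ks_{k-1}.\label{small}
\end{equation}
Therefore
$$\sum_{j\ge k}\varepsilon_jb_j\le\varepsilon_k(2b_k+s_{k-1})\le21C_k\varepsilon_ks_{k-1}=\varepsilon_{k-1}s_{k-1},$$
which is (\ref{ind}) for $k-1$. Thus (\ref{small}) holds for all $k$. Since $s_0=0$, every $b_k$ vanishes and $H=0$.

- {\it i) implies iv).} Let $\varepsilon$ be the rate in i), and let $A$ be a perturbation of size $\varepsilon/3$. By (\ref{pert}),
$$\Gamma^A(H)+w^A\int_{[0,T)}\frac\varepsilon3\,|dH|\le\Gamma(H)+w\int_{[0,T)}\varepsilon\,|dH| .$$
So $S+A$ satisfies i), and hence (T) by the implications already proved. Proposition \ref{closed} gives $\M(S+A,\G)\ne\emptyset$.

- {\it iv) implies (B).} We use a measurable version of the gliding hump proof of the uniform boundedness principle (see \cite{So}). Suppose that $B=\{C_k=\infty\}$ has positive probability. By pasting, there is for each $n$ an element of ${\cal H}_k$ with $b_k\ge8^n$ on $B$. Multiplying it by $1_B/b_k$, we obtain a strategy $H^n$ which vanishes on $[0,t_{k-1})$ and satisfies
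$$b_k(H^n)=1_B,\qquad\Gamma(H^n)\ge-8^{-n}w .$$

Let $E_k$ be the separable Banach space of continuous functions $f:[0,T]\to\R^d$ which vanish on $[0,t_{k-1}]$ and are constant on $[t_k,T]$. Its norm is $\|f\|_k=\sup_u|f(u)-f(T)|$. A strategy $H$ vanishing on $[0,t_{k-1})$ defines on $E_k$ the random linear form
\begin{equation}
\ell_H(f)=\int_{[0,T]}f\cdot dH=\int_{I_k}(f(u)-f(t_k))\cdot dH_u .\label{form}
\end{equation}
Each $\ell_H(f)$ is $\G^k$-measurable. By the Riesz theorem, the norm of $\ell_H$ is $b_k(H)$.

Write $\ell_n=\ell_{H^n}$ and fix a dense sequence in the unit ball of $E_k$. On $B$, let $f_n$ be its first term with $\ell_n(f_n)\ge1/2$. Choose recursively $\G^k$-measurable signs $\theta_n$ such that
$$\Big|\ell_n\Big(\sum_{j=1}^n\theta_j4^{-j}f_j\Big)\Big|\ge\frac{4^{-n}}2 .$$
Then $F=\sum_{j\ge1}\theta_j4^{-j}f_j$ satisfies $\|F\|_k\le1/3$ and $|\ell_n(F)|\ge4^{-n}(\frac12-\frac13)$.

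Let $\varepsilon_k$ be the minimum on $[0,t_k)$ of the rate in iv), and put $A=1_B\varepsilon_kF$. Both $A$ and $-A$ are perturbations of size $\varepsilon$. Choose $Q^\pm\in\M(S\pm A,\G)$. We have
$$\Gamma^{\pm A}(H^n)\ge-8^{-n}w\mp\ell_n(A),\qquad|\ell_n(A)|\le1 .$$
Lemma \ref{zero} b), applied to $1_{B'}H^n$ for all $B'\in\G^k$, shows that $\Gamma^{\pm A}(H^n)$ has conditional mean zero given $\G^k$ under $Q^\pm$. Therefore, on $B$,
$$\frac{\varepsilon_k4^{-n}}6\le|\ell_n(A)|\le8^{-n}\max_\pm E_{Q^\pm}(w|\G^k)\qquad\mbox{for all }n .$$
This is impossible. \hfill$\square$

\medskip
Assumption (J) was not used for the equivalence of i), ii), iii) and (B).

\begin{corollary}
Under the conditions of Theorem \ref{main}, let $g\ge-cw$ and $x\in\R$. There is a strategy with $g\le x+\Gamma(H)$ if and only if $E_Q(g)\le x$ for all $Q\in\M(S,\G)$.
\end{corollary}
{\bf Proof}: Combine Lemma \ref{zero} b) and Proposition \ref{closed} c). \hfill$\square$

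\medskip
We turn to a constant delay. Let $S$ be adapted to a filtration $(\F_t)$ satisfying the usual conditions, and assume that $S$ has no jump at predictable times. For $\delta>0$ put $\F^\delta_t=\F_{(t-\delta)^+}$. A stopping time $\sigma$ of $\F^\delta$ is predictable for $(\F_t)$, because $(\sigma-1/n)^+$ is an $(\F_t)$-stopping time for large $n$. So (J) holds for $\F^\delta$ and for its subfiltrations.

\begin{corollary}\label{delay}
Let $0<\delta'<\delta$.

a) If $(S,\F^{\delta'})$ satisfies Robust No Arbitrage, then $\M(S,\F^\delta)\ne\emptyset$.

b) If $\M(S,\F^{\delta'})\ne\emptyset$, then every $\F^\delta$-strategy with $\Gamma(H)\ge0$ has $\Gamma(H)=0$.
\end{corollary}
{\bf Proof}: Take a partition of mesh at most $\delta-\delta'$, containing in case a) the dates at which the rate may change. Let $\G$ be the step filtration with $\G^k=\F^{\delta'}_{t_{k-1}}$ and $\G_T=\F^{\delta'}_T$. Then $\F^\delta\subset\G\subset\F^{\delta'}$.

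In case a), the rate is $\G$-adapted, so $(S,\G)$ satisfies Robust No Arbitrage. By Theorem \ref{main}, $\M(S,\G)$ is not empty, and it is contained in $\M(S,\F^\delta)$. In case b), use $\M(S,\F^{\delta'})\subset\M(S,\G)$ and Lemma \ref{zero} b). \hfill$\square$

\medskip
The next three remarks delimit Theorem \ref{main}. In each of them $d=1$, $S$ is continuous and $W$ is a Brownian motion.

\begin{remark}\rm
{\it No Free Lunch with Vanishing Risk cannot replace the rebate.} Let $\G$ be trivial and $S_t=t\tanh(1+W_t)$. The measure $t\,dH_t$ has no atom at $0$, so the full support of Wiener measure gives
$$\mathop{\rm ess\,inf}\Gamma(H)=-\int t\,|dH_t| .$$
Also $|\Gamma(H)|\le\int t\,|dH_t|$. Thus $\Gamma(H)\ge-\eta$ implies $\Gamma(H)\le\eta$, and there is no free lunch with vanishing risk.

However, a martingale measure $Q$ would satisfy $E_Q\tanh(1+W_t)=0$ for all $t>0$. Letting $t\to0$ gives a contradiction.
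\end{remark}

\begin{remark}\rm
{\it It is not enough to test strategies with finitely many trades.} Let $T=1$, let $\G$ be trivial, and put $S_t=W_t+2t(1-\int_0^1W_u\,du)$. The support of $S$ consists of the continuous paths $y$ with $y(0)=0$ and $\int_0^1y=1$. The strategy $H_t=1-t$ gains $1$ surely, so there is no martingale measure.

Now let $H\ne0$ have finitely many trades. The support contains a path with $|y|\le2$ which equals the sign of $\Delta H$ at each positive trading date. Along this path $\Gamma(H)\le-\|H\|/2$ and $w\le3$. Hence, with the rate $1/10$, gain plus rebate is negative with positive probability.
\end{remark}

\begin{remark}\rm
{\it The theorem fails if information is updated infinitely often.} Let $T=2$ and $u_j=1-2^{-j}$ for $j\ge0$. Let $f$ be affine between the values $f(u_j)=(-1)^j/(4j+4)$, and zero on $[1,2]$. Let $\tau$ be independent of $W$, with values in $\{u_0,u_1,\dots\}\cup\{1\}$, each value having positive probability. Put
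$$S_t=f(t)+\tanh W_{(t-\tau)^+},$$
and let $\G_t$ be generated by the events $\{\tau=u_j\}$ with $u_{j+1}\le t$.

A strategy equals a deterministic path $H^a$ on $\{\tau=a\}$, and $H^{u_j}=H^1$ on $[0,u_{j+1})$. If $H\ne0$, some $H^a\ne0$ vanishes on $[0,a)$. To see this, take $a=u_j$ for the first interval $[u_j,u_{j+1})$ on which $H^1$ is not zero. If there is no such interval, any $a$ with $H^a\ne0$ will do. On $\{\tau=a\}$ the essential infimum of $\Gamma(H)$ is at most
$$\frac14\|H^a\|-\int_{(a,2]}|dH^a|\le-\frac14\|H^a\| .$$
Since $w\le9/4$, Robust No Arbitrage holds with the rate $1/10$.

For a martingale measure $Q$, the martingale condition on $\{\tau\ge u_j\}\in\G_{u_j}$ would give
$$|f(u_{j+1})-f(u_j)|\,Q(\tau\ge u_j)\le Q(\tau=u_j).$$
As $f$ has infinite variation, summing over $j$ forces $Q(\tau=1)=0$. So $\M(S,\G)$ is empty.
\end{remark}

\section{Processes with conditional full support}\label{secCFS}

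\subsection{The market model}
Let $(\F_t)$ satisfy the usual conditions, with $\F_0$ trivial. In this section $S$ is adapted to $(\F_t)$, has no jump at predictable times, and takes values in an open convex set $D\subset\R^d$. The filtration $\G$ is only required to satisfy
$$\G_t\subset\F_{(t-\delta)^+}\qquad\mbox{for some }\delta>0 .$$
This covers constant delays, random delays bounded from below, and delayed partial observation.

\begin{definition}
$S$ has conditional full support in $D$ if, for every $s<T$, every $\eta>0$ and every continuous $f:[s,T]\to\R^d$ with $f(s)=0$,
$$P\Big(\sup_{s\le u\le T}|S_u-S_s-f(u)|<\eta\ \Big|\ \F_s\Big)>0$$
a.s. on the event that $S_s+f(u)\in D$ for all $u\in[s,T]$.
\end{definition}
For continuous $S$ and $D=(0,\infty)^d$ this is the property introduced in \cite{GRS}. It is proved there for geometric fractional Brownian motion with any Hurst index in $(0,1)$. It also holds for nonzero Brownian moving averages \cite{Ch} and for many stochastic volatility models \cite{P}, and it is preserved by the usual augmentation of the filtration \cite{P}.

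We call the event in the definition the $\eta$-tube around $f$ from time $s$. Where this event has positive conditional probability, an inequality between $\F_s$-measurable variables which holds a.s. on the tube holds a.s.

\subsection{Martingale measures and superreplication}
Fix a partition of mesh at most $\delta$, and let $\widehat\G$ be the step filtration equal to $\F_{t_{k-1}}$ on $I_k$. Every $\G$-strategy is a $\widehat\G$-strategy.

\begin{lemma}\label{back}
Let $S$ have conditional full support in $D$. Let $\varphi:D\to\R$ be lower semicontinuous, $c\ge0$, $x\in\R$, and let $H$ be a $\widehat\G$-strategy. If
$$x+X_t\ge\varphi(S_t)-cw_t\quad a.s.$$
holds for $t=T$, then it holds for each $t\in[0,T]$.
\end{lemma}
{\bf Proof}: It suffices to pass from $t_k$ to an arbitrary $s\in I_k$. The variable $v=\|H1_{[s,t_k)}\|$ is $\F_s$-measurable. On the $\eta$-tube around $0$ from time $s$, we have $X_{t_k}-X_s\le\eta v$ and $w_{t_k}\le w_s+\eta$. Hence
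$$x+X_s+\eta v\ge\inf\{\varphi(y):y\in D,\ |y-S_s|<\eta\}-c(w_s+\eta)$$
on the tube, and therefore a.s. Let $\eta\to0$. \hfill$\square$

\begin{theorem}\label{cfs}
Let $S$ have conditional full support in $D$. Then, however small $\delta>0$ is:

a) There is no arbitrage: $\Gamma(H)\ge0$ implies $H=0$.

b) $\M(S,\G)$ is not empty.

c) For every real random variable $g\ge-cw$,
$$\inf\{x:\ g\le x+\Gamma(H)\mbox{ for some $\G$-strategy }H\}=\sup_{Q\in\M(S,\G)}E_Q(g),$$
and the infimum is attained when it is finite.
\end{theorem}
{\bf Proof}: We first verify (B) for $\widehat\G$. Let $H\in{\cal H}_k$. By (\ref{mass}) and Lemma \ref{back} with $\varphi=0$,
$$\int_{I_k}(S_u-S_{t_k})\cdot dH_u=-X_{t_k}\le w_{t_k}.$$
Let $r=1\wedge{\rm dist}(S_{t_{k-1}},\R^d\setminus D)>0$ and let $f\in E_k$. On the event $\{2\|f\|_k<r\}$ we have $\sup|f|<r$, so the path $S_{t_{k-1}}+f$ stays in $D$. On the intersection of this event with the $\eta$-tube around $f$ from time $t_{k-1}$, the form (\ref{form}) satisfies
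$$\ell_H(f)-2\eta\,b_k(H)\le w_{t_{k-1}}+1+\eta .$$
Both sides are $\F_{t_{k-1}}$-measurable. Letting $\eta\to0$, we get $\ell_H(f)\le w_{t_{k-1}}+1$ a.s. on $\{2\|f\|_k<r\}$. Taking the supremum over a countable dense subset of $E_k$ yields
$$b_k(H)\le2(w_{t_{k-1}}+1)/r .$$

Thus (B) holds, and (T) follows for $\widehat\G$-strategies, hence for $\G$-strategies. Proposition \ref{closed}, applied to $\G$, gives a) and b). It also shows that the supremum in c), when finite, is a superreplicating capital.

It remains to prove that $E_Q(\Gamma(H))\le0$ whenever $Q\in\M(S,\G)$ and $\Gamma(H)\ge-c'w$. By Lemma \ref{back} and right continuity, a.s. $X_t\ge-c'w$ for all $t$. Let
$$\sigma_n=\inf\Big\{t:\int_{[0,t]}|dH|\ge n\Big\}\wedge T .$$
The strategy $H1_{[0,\sigma_n)}$ has turnover at most $2n$ and gain $X_{\sigma_n}$. By Lemma \ref{zero} a), $E_Q(X_{\sigma_n})=0$. Almost surely $\sigma_n=T$ for large $n$, and Fatou's lemma concludes the proof. \hfill$\square$

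\medskip
In particular, the fractional Black--Scholes model has an equivalent martingale measure for every Hurst index and every positive delay, with no transaction costs and no limit on the frequency of trades.

\subsection{European options}
\begin{proposition}
Let $S$ have conditional full support in $D$, and let $\varphi:D\to\R$ be lower semicontinuous and bounded from below. Let $\widehat\varphi$ be its concave envelope, that is, the infimum of the affine functions dominating $\varphi$ on $D$. Then the superreplication price of $\varphi(S_T)$ is
$$\sup_{Q\in\M(S,\G)}E_Q(\varphi(S_T))=\widehat\varphi(S_0).$$
\end{proposition}
{\bf Proof}: Each affine majorant of $\varphi$ provides a buy-and-hold superreplication. So the price is at most $\widehat\varphi(S_0)$.

Conversely, let $\varphi(S_T)\le x+\Gamma(H)$. By Lemma \ref{back},
$$\varphi(S_{t_1})\le x+\int_{I_1}(S_{t_1}-S_u)\cdot dH_u ,$$
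and $H$ is deterministic on $I_1$. For $y\in D$ put $f(u)=(y-S_0)(u\wedge t_1)/t_1$. Since $D$ is convex, every tube around $f$ from time $0$ has positive probability. Shrinking the tube and using lower semicontinuity, we obtain
$$\varphi(y)\le x+h\cdot(y-S_0),\qquad h=\int_{I_1}(1-u/t_1)\,dH_u .$$
The vector $h$ does not depend on $y$, so $x\ge\widehat\varphi(S_0)$. Theorem \ref{cfs} c) identifies the price with the supremum. \hfill$\square$

\section{Conclusion}
For continuous trading with information updated at finitely many dates, three properties coincide: absence of arbitrage under a small rebate, boundedness of the turnover of strategies with bounded losses, and existence of martingale measures for all small perturbations of the price. The rebate cannot be replaced by No Free Lunch with Vanishing Risk, and the equivalence can fail with infinitely many updates.

Under conditional full support the turnover bound holds for every positive delay. Such markets have equivalent martingale measures and a superreplication duality with attainment, whether or not prices are semimartingales. European options are then superreplicated most cheaply by buy-and-hold.

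\begin{thebibliography}{99}
\bibitem{CS} L. Campi, W. Schachermayer, A super-replication theorem in Kabanov's model of transaction costs, Finance Stoch. 10 (2006).
\bibitem{C} P. Cheridito, Arbitrage in fractional Brownian motion models, Finance Stoch. 7 (2003).
\bibitem{Ch} A. Cherny, Brownian moving averages have conditional full support, Ann. Appl. Probab. 18 (2008).
\bibitem{CKT} C. Cuchiero, I. Klein, J. Teichmann, A fundamental theorem of asset pricing for continuous time large financial markets in a two filtration setting, Theory Probab. Appl. 65 (2020).
\bibitem{DMW} R. Dalang, A. Morton, W. Willinger, Equivalent martingale measures and no-arbitrage in stochastic securities market models, Stochastics Stochastics Rep. 29 (1990).
\bibitem{DS94} F. Delbaen, W. Schachermayer, A general version of the fundamental theorem of asset pricing, Math. Ann. 300 (1994).
\bibitem{DS06} F. Delbaen, W. Schachermayer, The Mathematics of Arbitrage, Springer (2006).
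\bibitem{DZ} Y. Dolinsky, J. Zouari, Market delay and $G$-expectations, Stochastic Process. Appl. 130 (2020).
\bibitem{F} M. Fukasawa, Fundamental theorem of discrete asset pricing, arXiv:2610.21442.
\bibitem{GRS} P. Guasoni, M. R\'asonyi, W. Schachermayer, Consistent price systems and face-lifting pricing under transaction costs, Ann. Appl. Probab. 18 (2008).
\bibitem{GRS2} P. Guasoni, M. R\'asonyi, W. Schachermayer, The fundamental theorem of asset pricing for continuous processes under small transaction costs, Ann. Finance 6 (2010).
\bibitem{KS} Yu. Kabanov, C. Stricker, The Dalang--Morton--Willinger theorem under delayed and restricted information, S\'eminaire de Probabilit\'es XXXIX, Springer (2006).
\bibitem{P} M. Pakkanen, Stochastic integrals and conditional full support, J. Appl. Probab. 47 (2010).
\bibitem{R} L.C.G. Rogers, Arbitrage with fractional Brownian motion, Math. Finance 7 (1997).
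\bibitem{Sc} W. Schachermayer, The fundamental theorem of asset pricing under proportional transaction costs in finite discrete time, Math. Finance 14 (2004).
\bibitem{Sw} L.D. Schwab, Market completeness and optional projections under restricted information, arXiv:2609.28463.
\bibitem{So} A. Sokal, A really simple elementary proof of the uniform boundedness theorem, Amer. Math. Monthly 118 (2011).
\end{thebibliography}

\end{document}
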